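# Near-optimal reference-state selection for quantum Krylov fast-forwarding

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Krylov fast-forwarding predicts the long-time dynamics of spin defects from shallow circuits. Its accuracy is governed by the reference states, which are currently chosen by heuristics without a convergence guarantee. We give a selection rule with a guarantee for every Hamiltonian and initial state, including shot noise. Suppose that some protocol, evolving bitstrings and the initial state for at most $M$ steps, can determine a long-time amplitude to accuracy $\varepsilon$ from $Q$ shots. That protocol may be handed the best reference states and may use arbitrary measurements. Our rule finds its own references and reaches accuracy $2\varepsilon+\alpha$, for any $\alpha>0$, using at most $M$ forward or backward steps per circuit. It takes $Q^2$ shots times a polynomial in the qubit number, $M$, the target time and $1/\alpha$, and its classical cost is polynomial. No spectral gap, sparsity or conditioning assumption enters, and the exponent $2$ is optimal. Whenever some unknown reference set represents the trajectory accurately with bounded coefficients, the shot count grows only quadratically with the target time, which is also optimal. All results are analytical.

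## I. Introduction

Spin defects in solids, such as the nitrogen-vacancy (NV) center in diamond, serve as sensors and quantum registers. Their Hamiltonians contain gigahertz energy scales, while their useful properties emerge over nanoseconds to microseconds [1]. Direct product-formula simulation of these times requires very deep circuits. Hybrid algorithms try to avoid this cost by measuring short-time dynamics and extending it classically.

Naranjo et al. [2] built a design framework for such systems around the selected quantum Krylov fast-forwarding (sQKFF) algorithm of Cortes, DePrince and Gray [3]. That algorithm measures a briefly evolved state and takes the most frequent bitstrings as references. The central conclusion of Ref. [2], drawn from numerical benchmarks, is that this choice controls accuracy and limits scalability. The authors note that the rule has no convergence or optimality guarantee, and they pose adaptive, residual-based selection as an open direction. Ref. [3] likewise reports slow convergence and calls for a better rule.

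Existing guarantees address related questions. Noise analyses of quantum Krylov methods concern energies obtained from a given subspace [4,5]. Sample-based Krylov diagonalization converges when the ground state is sparse [6], and sample-based spectral functions admit error bounds for a given selection [7]. Spectral estimation with several initial states assumes suitable overlaps and separated clusters [8,9]. Forecasting has been certified for a few separated frequencies [10], matrix correlation functions have been extended by maximum entropy [11], and some dynamical data are known to preclude extrapolation [12]. To our knowledge, no earlier work gives an efficient rule that finds good references for dynamics whenever they exist.

In this work we give such a rule and compare it, instance by instance, with all protocols that have the same depth and the same available references. The rule samples bitstrings so as to detect the residual of the whole predicted trajectory. The main step of the analysis shows that its output is close to an *average of exact unitary trajectories*, nearly all of which are indistinguishable from the true dynamics in $Q$ shots. Any amplitude that $Q$ shots can determine must therefore be predicted correctly.

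Several ingredients are borrowed. Treating all times at once follows the clock variational principle [13], and using only overlaps follows Ref. [14]. The measurement is a form of selective tomography [15] with random diagonal circuits [16]. The update is stochastic mirror descent for a variational inequality [17]. The benchmark is a two-point modulus of continuity [18], and the aim of constructing an indistinguishable model comes from regularity lemmas [19]. Writing a contraction as an average of unitaries uses ideas from characteristic functions and Cauchy averaging [20].

Section II defines the benchmark and the algorithm and derives the required estimates. Section III proves the main guarantee, compares it with other selection strategies and establishes optimality. Section IV discusses its scope, and Section V concludes.

## II. Methods

### A. Spin-defect dynamics and the benchmark

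Let $U$ be one time step of length $\tau$ on $n$ qubits. It may be $e^{-i\tau\hat H/\hbar}$ or a product formula for it, such as the Gray-encoded electron-spin-resonance circuit of Ref. [2]. We use only its unitarity. The goal is to predict

$$
|\psi_j\rangle=U^j|\psi_0\rangle,\qquad 1\le j\le q,
$$

from circuits containing at most $M$ steps, where typically $M\ll q$. A *reference* $|r\rangle$ is a bitstring or $|\psi_0\rangle$. As in a Hadamard test, we assume controlled preparation and controlled evolution.

A *depth-$M$ protocol* proceeds in shots. In each shot it classically chooses a reference and a power $0\le m\le M$, and receives a normalized state

$$
\beta_0|0\rangle|w\rangle+\beta_1|1\rangle U^m|r\rangle ,
$$

with $\beta_0,\beta_1$ and $|w\rangle$ of its choice. It may perform any operations not involving $U$, keep quantum memory, and adapt to earlier outcomes. This model contains the bitstring sampling and the measurements of the Toeplitz Krylov matrices in Ref. [2].

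Call a unitary $U'$ on the same qubits a *$Q$-twin* of $U$ if

$$
\big\|(U'^m-U^m)|r\rangle\big\|\le\frac1{4\sqrt Q}
\quad\text{for all references and all }0\le m\le M. \tag{1}
$$

For a unit vector $\chi$, define

$$
\Delta_j(\chi;Q)=\sup_{Q\text{-twins }U'}\big|\langle\chi|U'^j-U^j|\psi_0\rangle\big| . \tag{2}
$$

The choice $\chi=\psi_0$ gives the autocorrelation amplitude.

We say that a protocol *determines* $\langle\chi|\psi_j\rangle$ to accuracy $\varepsilon$ with $Q$ shots if two conditions hold. On $U$, it reports an $\varepsilon$-accurate value with probability at least $2/3$. On any $Q$-twin, it reports a value that is wrong for that twin by more than $\varepsilon$ with probability at most $1/3$, and it may decline to answer. The protocol may be tailored to $U$, $\chi$ and $j$. The second condition prevents it from having the answer built in.

**Lemma 1.** *If a depth-$M$ protocol determines $\langle\chi|\psi_j\rangle$ to accuracy $\varepsilon$ with $Q$ shots, then $\Delta_j(\chi;Q)\le2\varepsilon$.*

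*Proof.* Suppose the states supplied by two devices differ by at most $d\le1$ in norm for every choice. Their overlap is then at least $1-d^2/2$. Root fidelity is additive over the classical choice, multiplicative under tensor products, and does not decrease under a common operation. After $Q$ shots it is therefore at least $(1-d^2/2)^Q$, and the output distributions have total variation distance

$$
\mathrm{TV}\le d\sqrt Q. \tag{3}
$$

For a twin this is at most $1/4$. If the two amplitudes differed by more than $2\varepsilon$, the event of reporting a value accurate for $U$ would have probabilities at least $2/3$ and at most $1/3$. This is a contradiction. ∎

### B. Estimating all amplitudes with one circuit

The algorithm needs overlaps with many bitstrings. A single shot can estimate all of them with bounded fluctuations.

For $u\in\{0,1\}^{n+1}$, let

$$
\omega(u)=i^{\sum_lk_lu_l}(-1)^{\sum_{l<l'}b_{ll'}u_lu_{l'}},
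$$

where $k_l\in\mathbb Z_4$ and $b_{ll'}\in\mathbb Z_2$ are independent and uniform. Then

$$
\mathbb E\big[\omega(u)\omega(v)\overline{\omega(u')\omega(v')}\big]
=\begin{cases}1,&\{u,v\}=\{u',v'\},\\0,&\text{otherwise.}\end{cases} \tag{4}
$$

Indeed, averaging over $k$ forces $u+v=u'+v'$ in every coordinate. On coordinates where $u$ and $v$ differ, $u_lu_{l'}+v_lv_{l'}$ records whether $u_l=u_{l'}$. Averaging over $b$ therefore forces $u'$ to equal $u$ or $v$.

Given a state $\Omega$, apply the diagonal Clifford gate $\overline\omega$, apply a Hadamard gate to every qubit, and measure a string $s$. Put $z(u)=\omega(u)(-1)^{s\cdot u}$. The outcome has probability $2^{-n-1}|\sum_v\overline{z(v)}\Omega_v|^2$. For each fixed $s$, the substitution $k\mapsto k+2s$ shows that $z$ has the distribution of $\omega$. Equation (4) then gives, for $u\ne u'$,

$$
\mathbb E\big[z(u)\overline{z(u')}\big]
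=\mathbb E_\omega\Big[\omega(u)\overline{\omega(u')}\,\Big|\sum_v\overline{\omega(v)}\Omega_v\Big|^2\Big]
=\Omega_u\overline{\Omega_{u'}} .
$$

Take $\Omega=(|0\rangle|0^n\rangle+|1\rangle|v\rangle)/\sqrt2$ and $u'=0$. For every bitstring $x$, the number $2z(1,x)$ is then an unbiased estimate of $\langle x|v\rangle$ with modulus $2$. We call this the *amplitude measurement*. A Hadamard test in a randomly chosen quadrature gives an estimate of $\langle\psi_0|v\rangle$ with the same two properties.

### C. The selection algorithm

#### 1. Implementation via residual sampling

Let $\mathcal K$ be the family of Krylov vectors $a=U^m|r\rangle$ with $1\le m\le M$, labelled by $(m,r)$. Thus $|\mathcal K|=M(2^n+1)$. A *Krylov expansion* of a trajectory is a matrix

$$
\Phi=(\phi_1,\dots,\phi_q)=\sum_{a\in\mathcal K}a\,c_a ,
$$

where each row vector $c_a\in\mathbb C^q$ lists the coefficients of $a$ at all times. Its *weight* is $\sum_a\|c_a\|$. Its *residual* $Y=Y(\Phi)$ has columns

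$$
y_j=U\phi_{j-1}-\phi_j,\qquad \phi_0=\psi_0 .
$$

Write $\langle X,Y\rangle=\operatorname{tr}X^\dagger Y$ and $\mu=\max_{a\in\mathcal K}\|a^\dagger Y\|$. Given a weight budget $\Gamma\ge1$, define

$$
\operatorname{gap}(\Phi)=\max_{\Xi}\operatorname{Re}\langle\Xi-\Phi,Y\rangle
=\Gamma\mu-\operatorname{Re}\langle\Phi,Y\rangle , \tag{5}
$$

where $\Xi$ ranges over expansions of weight at most $\Gamma$. A small gap does not require a small residual. We will show that a small gap can be achieved for every $U$.

Fix a tolerance $0<\gamma\le1/2$ and a failure probability $0<\zeta<1$, and set

$$
\theta=\ln\frac{4|\mathcal K|}{\zeta},\qquad
L=\Big\lceil\frac{1458\,\theta\,\Gamma^4}{\gamma^2}\Big\rceil,\qquad
B=6\Gamma,\qquad
\eta=\frac1B\sqrt{\frac{2\theta}{L}} . \tag{6}
$$

Note that $\theta=O(n+\ln(M/\zeta))$. Each Krylov vector has a score, a row $G_a\in\mathbb C^q$ that is initially zero. Scores are stored and updated only for a *pool*, which initially contains the $M$ vectors $U^m\psi_0$. The algorithm repeats the following round $L$ times.

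1. **Form the current expansion.** Set
$$
c_a=\Gamma\,\frac{\sinh(\eta\|G_a\|)}{Z}\frac{G_a}{\|G_a\|},\qquad
Z=\sum_{a\in\mathcal K}\cosh(\eta\|G_a\|), \tag{7}
$$
with $c_a=0$ when $G_a=0$. Each vector outside the pool contributes exactly $1$ to $Z$. The weight is at most $\Gamma$.

2. **Sample the residual.** Draw a pool vector $b$ with probability $\|c_b\|/\Gamma$. Put $\kappa=\Gamma c_b/\|c_b\|$ and $\kappa^+=(0,\kappa_1,\dots,\kappa_{q-1})$. Form three *probes* $(v,\rho)$, each a state and a row:
$$
\big(U\psi_0,(1,0,\dots,0)\big),\qquad(Ub,\kappa^+),\qquad(b,-\kappa).
$$
If no $b$ is drawn, omit the last two.

3. **Measure.** For each probe and each $1\le m\le M$, spend three shots on $U^{-m}v$: an amplitude measurement, a Hadamard test against $\psi_0$, and a computational-basis measurement. The first two supply an estimate $\widehat{\langle a|v\rangle}$ for every $a$.

4. **Update.** For each $a$ already in the pool, add $g(a)=\sum_{\text{probes}}\widehat{\langle a|v\rangle}\,\rho$ to $G_a$. Then, for every bitstring $x$ observed at power $-m$, add $U^m|x\rangle$ to the pool.

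The output is the average of the $L$ expansions formed in step 1.

Each measured state has the form $U^k|r\rangle$ with $|k|\le M$, and it is prepared directly with that net power. Negative powers use the inverse circuit. There are at most $9ML$ shots, and the pool has at most $M(3L+1)$ members. The classical cost is $O(ML^2(q+n^2))$ arithmetic operations. No overlap matrix is inverted.

#### 2. Scaling of the method

The gap involves exponentially many Krylov vectors, most of which never enter the pool. They are controlled because a vector that often overlaps the residual is likely to be observed.

**Lemma 2.** *For every $U$ and $\psi_0$, the output has weight at most $\Gamma$. With probability at least $1-\zeta$, its gap is at most $\gamma$.*

*Proof.* Let $\Phi_i$ and $Y_i$ be the expansion and residual in round $i$. Conditionally on earlier rounds, the mean of $\sum_{\text{probes}}v\rho$ is $Y_i$. Hence

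$$
\mathbb E[g_i(a)\mid\text{past}]=a^\dagger Y_i,\qquad\|g_i(a)\|\le B .
$$

Put $X_i=\sum_a\operatorname{Re}\langle c_{i,a},g_i(a)\rangle$ and $\ell=\sqrt{2\theta L}$. We combine four estimates.

First, regard $\mathbb C^q$ as a real Euclidean space. The Hessian of $\cosh(\eta\|G\|)$ has eigenvalues $\eta^2\cosh(\eta\|G\|)$ and $\eta\sinh(\eta\|G\|)/\|G\|$, and the first is the larger. The second derivative of $\ln Z$ along any update is therefore at most $\eta^2B^2$. Its gradient with respect to $G_a$ is $\eta c_a/\Gamma$, so round $i$ raises $\ln Z$ by at most $\eta X_i/\Gamma+\eta^2B^2/2$. Initially $Z=|\mathcal K|$, and always $\eta\|G_a\|\le\ln(2Z)$. The final scores thus satisfy

$$
\Gamma\|G_a\|-\sum_iX_i\le\Gamma\Big(\frac\theta\eta+\frac{\eta B^2L}2\Big)=\Gamma B\ell . \tag{8}
$$

Second, $|X_i|\le\Gamma B$. The Azuma–Hoeffding inequality gives, except with probability $e^{-\theta}$,

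$$
\sum_i\big(X_i-\operatorname{Re}\langle\Phi_i,Y_i\rangle\big)\le\Gamma B\ell . \tag{9}
$$

Third, we use Pinelis's inequality [21, Theorem 3.5]. It states that a sum of $L$ Hilbert-space martingale differences, each of norm at most $b$, has norm at least $r$ with probability at most $2e^{-r^2/(2Lb^2)}$. Let $I_a$ be the set of rounds that begin with $a$ in the pool. Membership of round $i$ in $I_a$ is determined by the past. Taking $b=2B$ gives, except with probability $2e^{-\theta}$,

$$
\Big\|G_a-\sum_{i\in I_a}a^\dagger Y_i\Big\|\le2B\ell . \tag{10}
$$

Fourth, consider the rounds before $a=U^m|x\rangle$ joins the pool. Let $h_i$ be the conditional probability of observing $x$ at power $-m$ in round $i$. Each of the three probes satisfies $\mathbb E[|\langle a|v\rangle|^2\mid\text{past}]\le h_i$, where an omitted probe counts as zero. Therefore $\|a^\dagger Y_i\|\le3\Gamma\sqrt{h_i}$. Since $(1-h)e^h\le1$, the process

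$$
\mathbf 1\{a\text{ unobserved after round }i\}\,\exp\Big(\sum_{l\le i}h_l\Big)
$$

is a nonnegative supermartingale starting at $1$. The probability that it ever exceeds $e^\theta$ is at most $e^{-\theta}$. Outside this event, $\sum_{i\notin I_a}h_i\le\theta+1\le2\theta$, where the extra $1$ covers the round of discovery. By Cauchy–Schwarz,

$$
\sum_{i\notin I_a}\|a^\dagger Y_i\|\le3\Gamma\ell . \tag{11}
$$

A union bound makes Eqs. (8)–(11) hold for all $a$, except with probability $(3|\mathcal K|+1)e^{-\theta}\le\zeta$. Together they give

$$
\Gamma\max_a\Big\|\sum_ia^\dagger Y_i\Big\|-\sum_i\operatorname{Re}\langle\Phi_i,Y_i\rangle
\le(4\Gamma B+3\Gamma^2)\ell=27\Gamma^2\ell\le L\gamma .
$$

So $L^{-1}\sum_i\operatorname{Re}\langle\Xi-\Phi_i,Y_i\rangle\le\gamma$ for every $\Xi$ of weight at most $\Gamma$.

Finally, the function $\Phi\mapsto\operatorname{Re}\langle\Xi-\Phi,Y(\Phi)\rangle$ is convex, because its quadratic part is

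$$
\sum_{j=1}^q\|\phi_j\|^2-\sum_{j=2}^q\operatorname{Re}\langle\phi_j|U|\phi_{j-1}\rangle\ge0 .
$$

Jensen's inequality transfers the bound to the averaged expansion. ∎

### D. From a small gap to indistinguishable dynamics

We now show that any expansion with a small gap is as accurate as the data permit. The objects below are used only in the proof.

**Lemma 3.** *Let $0<\alpha\le1$ and $Q\ge1$, and set*

$$
\gamma=\frac{\alpha^2}{4q},\qquad\Gamma=\frac{32Mq\sqrt Q}{\alpha^{3/2}} . \tag{12}
$$

*If $\Phi$ has weight at most $\Gamma$ and gap at most $\gamma$, then*

$$
|\langle\chi|\phi_j-\psi_j\rangle|\le\Delta_j(\chi;Q)+\alpha
$$

*for every unit vector $\chi$ and every $j\le q$.*

*Proof.* **Consequences of the gap.** The columns of $\Phi+Y$ are $U\phi_{j-1}$. Telescoping their norms gives

$$
2\operatorname{Re}\langle\Phi,Y\rangle+\|Y\|_F^2=1-\|\phi_q\|^2\le1 .
$$

Equation (5) therefore implies $\Gamma\mu\le1/2+\gamma$, and so

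$$
\|Y^\dagger a\|\le1/\Gamma\quad\text{for all }a\in\mathcal K. \tag{13}
$$

For a unit column $k\in\mathbb C^q$, the expansion $\Xi=\Phi(1-2kk^\dagger)$ has the same weight as $\Phi$. Inserting it in Eq. (5) gives $-2\operatorname{Re}k^\dagger\Phi^\dagger Yk\le\gamma$. Thus

$$
\Phi^\dagger Y+Y^\dagger\Phi\succeq-\gamma . \tag{14}
$$

**A family of contractions.** Define the $q\times q$ matrices

$$
K=Y^\dagger(\Phi+Y)+\gamma,\qquad
A=\tfrac12(K+K^\dagger-Y^\dagger Y),\qquad
K(z)=K+(z-1)A .
$$

Equation (14) gives $A\succeq\gamma/2$, and

$$
K(z)+K(z)^\dagger=Y^\dagger Y+2(\operatorname{Re}z)A . \tag{15}
$$

For $\operatorname{Re}z>0$, the matrix $K(z)$ is therefore invertible, with $\|K(z)^{-1}\|\le2/(\gamma\operatorname{Re}z)$. Its determinant is a nonzero polynomial, so it is also invertible at all but finitely many imaginary $z$. On the system's Hilbert space, put

$$
J(z)=1-YK(z)^{-1}Y^\dagger .
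$$

For a vector $x$, let $k=K(z)^{-1}Y^\dagger x$. Then Eq. (15) gives

$$
\|J(z)x\|^2=\|x\|^2-2\operatorname{Re}k^\dagger K(z)k+\|Yk\|^2
=\|x\|^2-2(\operatorname{Re}z)\,k^\dagger Ak .
$$

Hence $J(z)$ is a contraction in the right half-plane, and $U_s=J(is)U$ is unitary for almost every real $s$. The function $(J(z)U)^j$ is bounded and analytic in that half-plane. Poisson's formula yields

$$
(J(1)U)^j=\int U_s^j\,d\nu(s),\qquad d\nu(s)=\frac{ds}{\pi(1+s^2)} . \tag{16}
$$

**The contraction reproduces the expansion.** Let $e_j$ be the $j$th coordinate vector of $\mathbb C^q$. Since $Y^\dagger(\Phi+Y)=K-\gamma$,

$$
J(1)U\phi_{j-1}=\phi_j+\gamma YK^{-1}e_j .
$$

The difference $\xi_j=(J(1)U)^j\psi_0-\phi_j$ therefore satisfies

$$
\xi_j=x-Yk,\qquad x=U\xi_{j-1},\qquad k=K^{-1}(Y^\dagger x-\gamma e_j).
$$

Using Eq. (15) again,

$$
\begin{aligned}
\|\xi_j\|^2&=\|\xi_{j-1}\|^2-2k^\dagger Ak-2\gamma\operatorname{Re}k^\dagger e_j\\
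&\le\|\xi_{j-1}\|^2-\gamma\|k\|^2+2\gamma\|k\|\le\|\xi_{j-1}\|^2+\gamma .
\end{aligned}
$$

As $\xi_0=0$, we obtain

$$
\|\xi_j\|\le\sqrt{q\gamma}=\alpha/2 . \tag{17}
$$

**Most of the unitaries are twins.** On the imaginary axis, Eq. (15) gives

$$
F(s):=\|YK(is)^{-1}\|_F^2=2\operatorname{Re}\operatorname{tr}K(is)^{-1} .
$$

The function $2\operatorname{Re}\operatorname{tr}K(z)^{-1}$ is harmonic and nonnegative for $\operatorname{Re}z>0$. It is bounded on each half-plane $\operatorname{Re}z\ge c>0$. Apply Poisson's formula there and let $c\to0$. Fatou's lemma gives

$$
\int F\,d\nu\le2\operatorname{Re}\operatorname{tr}K^{-1}\le4q/\gamma .
$$

By Markov's inequality, $F(s)\le16q/(\gamma\alpha)=64q^2/\alpha^3$ outside a set of $\nu$-measure at most $\alpha/4$. For these $s$, Eq. (13) implies

$$
\|(J(is)-1)a\|\le\frac{8q}{\alpha^{3/2}\Gamma}=\frac1{4M\sqrt Q}\quad\text{for all }a\in\mathcal K .
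$$

The identity

$$
U_s^m-U^m=\sum_{l=1}^mU_s^{m-l}\,(J(is)-1)\,U^l
$$

now shows that $U_s$ satisfies Eq. (1).

In Eq. (16), each twin changes the amplitude $\langle\chi|\psi_j\rangle$ by at most $\Delta_j(\chi;Q)$. Every other unitary changes it by at most $2$, so together they contribute at most $\alpha/2$. Equation (17) contributes another $\alpha/2$. ∎

## III. Results

Lemmas 1–3 give the main guarantee.

**Theorem 1.** *Fix $M,q,Q\ge1$ and $0<\alpha\le1$. For every $U$ and $\psi_0$, the algorithm with the parameters of Eq. (12) uses*

$$
O\!\left(Q^2\,\frac{M^5q^6}{\alpha^{10}}\Big(n+\ln\frac M\zeta\Big)\right) \tag{18}
$$

*shots, each with at most $M$ steps, and polynomially many classical operations. With probability at least $1-\zeta$, its output satisfies*

$$
|\langle\chi|\phi_j\rangle-\langle\chi|\psi_j\rangle|\le\Delta_j(\chi;Q)+\alpha \tag{19}
$$

*for all unit vectors $\chi$ and all $j\le q$ simultaneously. In particular, any amplitude that some depth-$M$ protocol determines to accuracy $\varepsilon$ with $Q$ shots is reproduced to accuracy $2\varepsilon+\alpha$.*

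*Proof.* Lemma 2 supplies the hypothesis of Lemma 3, which gives Eq. (19). Substituting Eq. (12) into the shot count $9ML$ gives Eq. (18). The last statement follows from Lemma 1. ∎

The competing protocol may be different for each amplitude and each time. If every amplitude of $\psi_j$ can be determined separately to accuracy $\varepsilon$, then $\|\phi_j-\psi_j\|\le2\varepsilon+\alpha$.

Reading out an amplitude is cheaper than finding the expansion. For a preparable $\chi$, draw $a$ with probability $\|c_a\|/\Gamma$, run a Hadamard test for $\langle\chi|a\rangle$, and multiply the estimate by $\Gamma c_a/\|c_a\|$. By Hoeffding's inequality, $O(\Gamma^2\alpha^{-2}\ln(q/\zeta))$ such shots give $\langle\chi|\phi_j\rangle$ at all times with additional error $\alpha$.

Theorem 1 also characterizes the accessible evolution time, which Ref. [2] studied empirically. Let $q_*$ be the largest $j\le q$ up to which $\Delta_j(\chi;Q)$ stays at most $2\varepsilon$. If $q_*<q$, no depth-$M$ protocol determines the amplitude at step $q_*+1$ to accuracy $\varepsilon$ with $Q$ shots, however many references it uses. Our rule reaches time $q_*\tau$ with accuracy $2\varepsilon+\alpha$.

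### A. On the comparison with other selection strategies

A direct comparison with the best Krylov expansion gives a much smaller shot count and does not involve twins.

**Theorem 2.** *Suppose some expansion $V=(v_1,\dots,v_q)=\sum_aa\,c_a$, unknown to the algorithm, satisfies*

$$
\sum_{j=1}^q\|v_j-\psi_j\|^2\le\delta^2,\qquad
\sum_a\Big(\frac1q\sum_{j=1}^q|c_{aj}|^2\Big)^{1/2}\le\Gamma_0 ,
$$

*where $\Gamma_0\ge1$. Run the algorithm with $\Gamma=2\sqrt q\,\Gamma_0$ and $\gamma=\alpha^2/6$, where $0<\alpha\le1$. With probability at least $1-\zeta$,*

$$
\max_{j\le q}\|\phi_j-\psi_j\|\le2\delta+\alpha ,
$$

*and the number of shots is*

$$
O\!\left(\frac{Mq^2\Gamma_0^4}{\alpha^4}\Big(n+\ln\frac M\zeta\Big)\right). \tag{20}
$$

*Proof.* Put $d_j=\phi_j-\psi_j$, so that $Ud_{j-1}=d_j+y_j$. Completing a square gives

$$
\begin{aligned}
\|d_j\|^2-\|d_{j-1}\|^2&=-\|y_j\|^2+2\operatorname{Re}\langle y_j|\psi_j-\phi_j\rangle\\
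&\le\|\psi_j-v_j\|^2+2\operatorname{Re}\langle y_j|v_j-\phi_j\rangle .
\end{aligned} \tag{21}
$$

The weight of $V$ is at most $\Gamma/2$. Summing over all $j$ therefore gives $2\operatorname{Re}\langle\Phi,Y\rangle\le\delta^2+\Gamma\mu$. On the event of Lemma 2, Eq. (5) then implies $\Gamma\mu\le\delta^2+2\gamma$.

Now sum Eq. (21) only up to time $j$. Truncating $V-\Phi$ in time leaves an expansion of weight at most $3\Gamma/2$. Hence

$$
\|d_j\|^2\le\delta^2+3\Gamma\mu\le4\delta^2+6\gamma=4\delta^2+\alpha^2 .
$$

Equation (20) follows from Eq. (6). ∎

Theorem 2 applies to any expansion produced by sQKFF, with any choice of bitstrings. That algorithm uses the powers $0,\dots,M-1$. Multiplying its expansion by $U$ and shifting the time index puts it in our form, with the same coefficients and errors.

The output can also be compressed by Maurey's sampling argument [22]. Draw $a$ with probability $\|c_a\|/\Gamma$, and average $R$ independent copies of $\Gamma a\,c_a/\|c_a\|$. The mean is $\Phi$, and the expected squared Frobenius error is at most $\Gamma^2/R$. Thus $R$ references suffice for an additional time-averaged squared error of $4\Gamma_0^2/R$, whatever the number of qubits.

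The factor $q^2$ in Eq. (20) is necessary. Take one qubit with $\psi_0=|+\rangle$, and compare $U=1$ with $U'=\operatorname{diag}(1,e^{i\pi/q})$. Both have $\delta=0$ and $\Gamma_0=\sqrt2$. Their autocorrelation amplitudes at step $q$ are $1$ and $0$, yet they are twins whenever $Q\le(q/4\pi M)^2$.

The sampling rule of Refs. [2,3] admits no comparable guarantee. Let $U$ be the staircase of nearest-neighbor swaps that cyclically shifts $n$ spins, and let $\psi_0=|10\cdots0\rangle$. Measuring $U^{M-1}\psi_0$ always returns the same bitstring. However many samples are taken, the resulting Krylov space is spanned by $\psi_0,\dots,\psi_{2M-2}$. It is orthogonal to $\psi_j$ for $2M-1\le j<n$. In contrast, Theorem 2 applies with $\delta=0$ and $\Gamma_0=\sqrt q$, so our rule reaches every time $q$ at polynomial cost.

### B. On the optimality of the quadratic overhead

The passage from $Q$ to $Q^2$ cannot be avoided by a better selection rule.

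**Theorem 3.** *Consider any rule that uses shots as in Sec. II A, with powers $|m|\le M$. Suppose that, for every $U$ and $\psi_0$, it returns a Krylov expansion satisfying Eq. (19) with probability at least $2/3$. For $M=1$, $q=3$, $\alpha=1/8$ and $Q=36\cdot2^n$, it needs $\Omega(Q^2/n)$ shots.*

*Proof.* Write $D=2^n$. Applying Eq. (1) to all bitstrings shows that any twin satisfies

$$
\|U'-U\|\le\|U'-U\|_F\le\frac{\sqrt D}{4\sqrt Q}=\frac1{24}.
$$

Hence $\Delta_3\le1/8$ for every $\chi$, and Eq. (19) gives $\|\phi_3-\psi_3\|\le1/4$. Since $M=1$, the coefficients specify an explicit vector $\hat w$ with $\phi_3=U\hat w$. The rule therefore learns $\psi_2$ to within $1/4$.

Let $f_k(x)=e^{2\pi ikx/D}/\sqrt D$ and $P=\operatorname{diag}(e^{2\pi ix/D})$, so that $Pf_k=f_{k+1}$. For independent uniform signs $\sigma_k$, define

$$
w=\frac1{\sqrt{D-3}}\sum_{k=3}^{D-1}\sigma_kf_k,\qquad
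p=f_2-w,\qquad U_\sigma=(1-pp^\dagger)P,\qquad\psi_0=f_0 .
$$

Since $\|p\|^2=2$, the operator $U_\sigma$ is unitary. We have $\psi_1=f_1$ and $\psi_2=w$, and the states $U_\sigma^{\pm1}\psi_0$ do not depend on $\sigma$.

If $\|\hat w-w\|\le1/4$, the signs of $\operatorname{Re}\langle f_k|\hat w\rangle$ agree with at least $15/16$ of the $\sigma_k$. So the rule guesses an average sign correctly with probability at least $(2/3)(15/16)=5/8$.

By Hoeffding's inequality and a union bound, $\max_x|\langle x|p\rangle|=O(\sqrt{n/D})$ for all but an $o(1)$ fraction of sign patterns. For such a pattern, let $p'$ result from flipping one sign. Then

$$
\|(pp^\dagger-p'p'^\dagger)|x\rangle\|
\le\|p-p'\|\,|\langle p|x\rangle|+\sqrt2\,|\langle p-p'|x\rangle|
=O(\sqrt n/D).
$$

Because $P$ is diagonal, this bounds the change in every state a shot can supply. By Eq. (3), $S$ shots guess any given sign with probability at most $1/2+o(1)+O(\sqrt{Sn}/D)$. Hence $S=\Omega(D^2/n)=\Omega(Q^2/n)$. ∎

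## IV. Additional Considerations and Outlook

The rule replaces the selection and classical stages of Ref. [2] and retains its encoding and circuit optimizations. The amplitude measurement adds at most $n(n+1)/2$ controlled-$Z$ gates. The three NV configurations of that work have $n=7,15,11$, giving at most $28$, $120$ and $66$ such gates. This is about $0.1\%$ of the smallest CNOT count reported for each configuration.

The algorithm measures no Hamiltonian matrix, so the Toeplitz inconsistency analyzed in Ref. [2] does not arise. Product-formula error remains. We predict the implemented step $U$, and comparison with exact evolution at step $j$ adds at most $j\|U-e^{-i\tau\hat H/\hbar}\|$. Hardware noise is not covered by our analysis.

Theorem 1 does not tell the user the value of $\Delta_j$. An error bar is available from the telescoping bound $\|\phi_j-\psi_j\|\le\sum_{l\le j}\|y_l\|$. Each $\|y_l\|^2$ is a known combination of overlaps measurable with at most $M$ steps. This error bar may be larger than the actual error.

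The benchmark concerns protocols that justify their predictions from data and evolve only bitstrings or the initial state. It does not restrict methods that exploit the algebraic form of $\hat H$ or evolve other states. Nor does Theorem 1 imply that every spin ensemble can be fast-forwarded. It shows that a large error of our rule reflects a limitation of the whole class of protocols.

Our rule uses inverse circuits, and the benchmark can be given them too. For protocols with powers $-k\le m\le M-k$, where $0\le k\le M$, take Krylov powers $1-k\le m\le M-k$. The proofs of Lemmas 1–3 carry over, since $\|(J^\dagger-1)a\|=\|(J-1)a\|$ for unitary $J$. A protocol using up to $M_0$ steps in either direction is thus matched with $M=2M_0$.

Finally, the bounds are asymptotic, and their polynomial factors are large. We have proved optimality only for the exponent of $Q$ in Eq. (18) and the exponent of $q$ in Eq. (20). We report no simulations and do not claim a smaller shot budget on the small benchmarks of Ref. [2]. Reducing the remaining factors is the main step toward practical use.

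## V. Summary and Conclusions

We have replaced heuristic reference-state selection in quantum Krylov fast-forwarding with a polynomial-time rule whose guarantee holds for every unitary step and includes shot noise. The rule reproduces every amplitude that a protocol of the same depth can determine from bitstring references, up to a factor of two in accuracy and a chosen additive tolerance. Its overhead is quadratic in that protocol's shot count, and this exponent is optimal. When an accurate expansion with bounded coefficients exists, the rule finds a comparable one with a shot count linear in the qubit number and quadratic in the target time. Finding good bitstring references is therefore only a polynomial cost in simulating spin defects, and the accessible time is set by what the short-time data determine.
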